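# A short proof of the Weyl–Kac weight formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dhillon and Khare expressed the set of weights of a simple highest weight module over any Kac–Moody algebra as an alternating sum over a parabolic Weyl group, provided that the highest weight has finite stabilizer. We prove their formula from first principles, by one extremal argument and one sign-reversing involution. The proof also evaluates the sum when the stabilizer is infinite. This gives the "multiplicity-free Macdonald identity" they asked for, in every Kac–Moody type. We also give short proofs of their theorems on convex hulls and integrable slices.

## 1. Introduction

Let $\mathfrak g$ be a complex Kac–Moody algebra, not necessarily symmetrizable. It has Cartan subalgebra $\mathfrak h$, Chevalley generators $e_i,f_i,h_i$, and linearly independent simple roots $\alpha_i$, indexed by a finite set $I$. Put $a_{ik}=\alpha_k(h_i)$, so that $a_{ik}\le 0$ for $i\ne k$. One may use either the Serre presentation of $\mathfrak g$ or its quotient by the largest ideal meeting $\mathfrak h$ trivially.

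Let $\mathbb N=\{0,1,2,\dots\}$, let $Q$ be the root lattice, and let $\operatorname{ht}$ be the height function on $Q$. For $K\subseteq I$, put $Q_K^+=\sum_{i\in K}\mathbb N\alpha_i$ and $W_K=\langle s_i:i\in K\rangle$, and let $W=W_I$. Write $\mu\le\lambda$ if $\lambda-\mu\in Q_I^+$. Call $\mu$ *$K$-dominant* if $\mu(h_i)\in\mathbb N$ for all $i\in K$.

Throughout, $\lambda\in\mathfrak h^*$ is arbitrary, $L(\lambda)$ is the simple module of highest weight $\lambda$, and
$$J=\{i\in I:\lambda(h_i)\in\mathbb N\}.$$

**Theorem 1** (Dhillon–Khare [DK1, Theorem 3.4], [DK2]). *If $\lambda$ has finite stabilizer in $W_J$, then*
$$\sum_{\mu\in\operatorname{wt}L(\lambda)}e^\mu=\sum_{w\in W_J}w\,\frac{e^\lambda}{\prod_{i\in I}(1-e^{-\alpha_i})},\tag{1}$$
*where each factor is expanded as*
$$w\,\frac1{1-e^{-\alpha_i}}=\begin{cases}1+e^{-w\alpha_i}+e^{-2w\alpha_i}+\cdots,&w\alpha_i>0,\\-e^{w\alpha_i}-e^{2w\alpha_i}-\cdots,&w\alpha_i<0.\end{cases}\tag{2}$$

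### Previous work

For integrable modules, (1) goes back to Brion [B], Kass [Kas], Walton [W], Postnikov [P] and Schützer [S]. Khare [Kh] determined the weights of all simple highest weight modules in finite type.

In the general case, Dhillon and Khare [DK2] need three steps to identify the left side of (1).

1. They quote the description of the weights of integrable modules [K, Propositions 11.2 and 11.3]. Its proof uses the finite/affine/indefinite trichotomy for Cartan matrices.
2. Using parabolic induction and the connectedness of supports of roots, they cut the weights of a parabolic Verma module into integrable slices for a Levi subalgebra.
3. They show that $L(\lambda)$ has the same weights as a parabolic Verma module.

The alternating sum must then be evaluated.

Later work of Teja [T] and Khare–Teja [KT] describes the weights of all highest weight modules, building on the slice decomposition. Pal and Teja [PT] give Weyl-orbit weight formulas over Borcherds algebras. For $\lambda=0$ in infinite type, where Theorem 1 does not apply, the right side of (1) was computed in rank two in [DK1, DK2], and in untwisted affine type by Niu and Zhang [NZ].

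### What is new

The main contribution is the proof of Theorem 1 in Sections 3 and 4. We show directly that both sides of (1) are $W_J$-invariant and have coefficient $1$ at every $J$-dominant $\mu\le\lambda$.

The three steps above are replaced by a single inequality, (3) below, and a remark about longest elements. The proof uses no parabolic Verma modules, Levi subalgebras, polyhedral geometry or classification of Cartan matrices. It assumes neither the integrable case of (1) nor the description of the weights of integrable modules. Its only inputs are the elementary facts in Section 2.

Two further sections are not needed for Theorem 1.

- Section 5 evaluates the right side of (1) for **every** $\lambda$, and shows that (1) holds if and only if the stabilizer is finite. This answers the question in [DK1, §3.2]. To my knowledge it is new in this generality.
- Section 6 gives short proofs of the structural theorems of [DK1]: the equivalence of three invariants of a highest weight module, and the ray and slice decompositions.

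Several ingredients are classical. The choice of a minimal weight in Lemma 2 is also how the proof of [K, Proposition 11.2] begins. We continue with a minimum-ratio argument of Perron–Frobenius type. The statement of that lemma follows from [DK2], so only its proof is claimed here. The dichotomy in (M3) is familiar from the theory of weight modules [F]. The signed cones in Section 4 are those of Lawrence [L] and Varchenko [V], and our involution is the usual cancellation between the two ends of an edge. No novelty is claimed for the plan of proving invariance and then inspecting dominant coefficients.

## 2. Elementary facts

The first two facts about the Weyl group are in [K, §§3.7 and 3.11]. Here $\ell$ is the length function.

**(W1)** Each $w\alpha_i$ is a positive or a negative root. The reflection $s_j$ changes the sign of no root other than $\pm\alpha_j$.

**(W2)** We have $\ell(ws_i)<\ell(w)$ if and only if $w\alpha_i<0$. Hence every $w\ne1$ makes some simple root negative. If $W_K$ is finite, its longest element makes every $\alpha_i$ with $i\in K$ negative.

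**(W3)** If $\nu$ is $K$-dominant, then $w\nu\le\nu$ for all $w\in W_K$.

For (W3), write $w=us_i$ with $i\in K$ and $\ell(u)<\ell(w)$. Then $w\nu=u\nu-\nu(h_i)u\alpha_i\le u\nu$, and we induct.

Next let $V$ be a highest weight module, generated by a vector $v$ of weight $\lambda$. Let $I_V$ be the set of $i$ for which $f_i$ is locally nilpotent on $V$.

**(M1)** The vectors killed by some power of $f_i$ form a submodule, because $\operatorname{ad}f_i$ is locally nilpotent on $\mathfrak g$ [K, §§3.4–3.5]. Thus $i\in I_V$ if and only if a power of $f_i$ kills $v$.

**(M2)** Let $i\in I_V$. By $\mathfrak{sl}_2$-theory [K, §3.6], the character of $V$ is $s_i$-invariant. Moreover, if $\nu$ is a weight with $\nu(h_i)>0$, then $\nu-\alpha_i$ is a weight.

**(M3)** On $L(\lambda)$, the operator $f_i$ is locally nilpotent if $i\in J$ and injective if $i\notin J$.

For (M3), use the identity $e_kf_i^{n+1}v=\delta_{ik}(n+1)(\lambda(h_i)-n)f_i^nv$. If $i\in J$, then $f_i^{\lambda(h_i)+1}v$ is killed by every $e_k$, so it vanishes in $L(\lambda)$. If $i\notin J$, no power of $f_i$ kills $v$. The submodule in (M1) is then proper, hence zero.

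Finally, we record the usual reduction to dominant weights.

**(D)** If $K\subseteq J$, then every $W_K$-orbit contained in $\{\mu:\mu\le\lambda\}$ has a $K$-dominant element.

Indeed, choose $\mu$ in the orbit with $\operatorname{ht}(\lambda-\mu)$ least. For $i\in K$, the integer $\mu(h_i)$ cannot be negative, since then $s_i\mu>\mu$.

## 3. The left side

Let $\mu\le\lambda$, and write
$$\lambda-\mu=\sum_{k\in S}m_k\alpha_k,\qquad\text{all }m_k>0.$$
Thus $S=\operatorname{supp}(\lambda-\mu)$. An *obstruction* for $\mu$ is a nonempty set $T\subseteq S$ such that

- $\lambda(h_i)=0$ for all $i\in T$, and
- $a_{ik}=0$ for all $i\in T$ and $k\in S\setminus T$.

The idea is to walk down from $\lambda$ towards $\mu$, always subtracting a simple root whose coordinate is proportionally furthest behind. Only an obstruction can stop the walk.

**Lemma 2.** *Let $\lambda$ be arbitrary. If a $J$-dominant $\mu\le\lambda$ is not a weight of $L(\lambda)$, then it has an obstruction.*

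*Proof.* Among the weights $\nu$ of $L(\lambda)$ with $\mu\le\nu\le\lambda$, choose a minimal one. Write $\nu=\lambda-\sum_{k\in S}n_k\alpha_k$. Let $t=\min_{k\in S}n_k/m_k$, and let $T$ be the set of indices attaining this minimum. Since $\nu\ne\mu$, we have $0\le t<1$.

Let $i\in T$. Then $n_i<m_i$, so $\nu-\alpha_i$ is not a weight, by minimality. Hence $i\in J$ by (M3), and $\nu(h_i)\le0$ by (M2). Therefore
$$0\ \ge\ \nu(h_i)=(1-t)\,\lambda(h_i)+t\,\mu(h_i)+\sum_{k\in S\setminus T}(n_k-tm_k)(-a_{ik}).\tag{3}$$
Every term on the right is nonnegative, so every term is zero. Since $1-t>0$, and $n_k-tm_k>0$ for $k\in S\setminus T$, the set $T$ is an obstruction. ∎

**Lemma 3.** *If $T$ is an obstruction for a $J$-dominant $\mu\le\lambda$, then $W_T$ is an infinite subgroup of $W_J$ that fixes $\lambda$.*

*Proof.* Since $\lambda(h_i)=0$ for $i\in T$, we have $T\subseteq J$, and $W_T$ fixes $\lambda$. Put $\beta=\sum_{k\in T}m_k\alpha_k$. For $i\in T$ we have $-\beta(h_i)=\mu(h_i)\in\mathbb N$. So (W3) gives $w\beta\ge\beta>0$ for all $w\in W_T$. If $W_T$ were finite, its longest element would give $w\beta<0$, by (W2). ∎

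Thus, **if the stabilizer of $\lambda$ in $W_J$ is finite, every $J$-dominant $\mu\le\lambda$ is a weight of $L(\lambda)$.**

## 4. The right side

Write $[P]$ for $1$ if the statement $P$ is true and $0$ otherwise. The two cases of (2) combine into
$$w\,\frac1{1-e^{-\alpha_i}}=\sum_{c\in\mathbb Z}\bigl([w\alpha_i>0]-[c<0]\bigr)\,e^{-c\,w\alpha_i}.$$
All exponents in (1) lie in the $W_J$-stable set $\lambda+Q$. For $\nu\in\lambda+Q$, define integers $c_i(\nu)$ by $\lambda-\nu=\sum_i c_i(\nu)\alpha_i$. The coefficient of $e^\mu$ in the $w$-th summand of (1) is then
$$F_w(\mu)=\prod_{i\in I}\bigl([w\alpha_i>0]-[c_i(w^{-1}\mu)<0]\bigr).\tag{4}$$

By (2) and (W3),
$$F_w(\mu)\ne0\quad\Longrightarrow\quad\mu\le w\lambda\le\lambda.\tag{5}$$
Only finitely many elements lie between $\mu$ and $\lambda$. So if the stabilizer is finite, then
$$\text{for each }\mu,\text{ only finitely many }w\in W_J\text{ have }F_w(\mu)\ne0.\tag{6}$$

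**Lemma 4.** *Assume (6), and put $F=\sum_{w\in W_J}F_w$. Then:*

*(a) $F(\mu)=1$ for every $J$-dominant $\mu\le\lambda$;*

*(b) $F$ is $W_J$-invariant.*

*Proof.* (a) By (W3), $w^{-1}\mu\le\mu\le\lambda$, so every $c_i(w^{-1}\mu)$ is nonnegative. Hence $F_w(\mu)=\prod_i[w\alpha_i>0]=[w=1]$, by (W2).

(b) Fix $j\in J$ and $\mu\in\lambda+Q$. We have
$$F(\mu)-F(s_j\mu)=\sum_{w\in W_J}d(w),\qquad d(w)=F_w(\mu)-F_{s_jw}(s_j\mu).$$
By (4) and (W1), the two products in $d(w)$ have the same $i$-th factor unless $w\alpha_i=\pm\alpha_j$. So $d(w)=0$ unless $w\alpha_k=\varepsilon\alpha_j$ for some $k\in I$ and some sign $\varepsilon$. In that case $k$ is unique, and
$$d(w)=\varepsilon\prod_{i\ne k}\bigl([w\alpha_i>0]-[c_i(w^{-1}\mu)<0]\bigr).$$

Now replace $w$ by $s_jw$. This keeps $k$ and reverses $\varepsilon$. For $i\ne k$, it keeps the sign of $w\alpha_i$, by (W1). It also keeps $c_i(w^{-1}\mu)$ for $i\ne k$, because
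$$w^{-1}s_j\mu=w^{-1}\mu-\varepsilon\,\mu(h_j)\,\alpha_k.$$
Thus $d(s_jw)=-d(w)$, and the sum vanishes. ∎

**Proof of Theorem 1.** Both sides of (1) are supported on $\{\mu:\mu\le\lambda\}$; for the right side this is (5). The left side is $W_J$-invariant by (M2) and (M3), and the right side by Lemma 4(b). Both have coefficient $1$ at every $J$-dominant $\mu\le\lambda$, by Lemmas 2, 3 and 4(a). By (D), they are equal. ∎

The same argument proves [DK1, Theorem 2.8]: when the stabilizer is finite, $\operatorname{wt}L(\lambda)$ equals
$$X_\lambda=W_J\{\mu\le\lambda:\mu\text{ is }J\text{-dominant}\}.$$

## 5. Infinite stabilizers

This section uses three more standard facts.

- The number of positive roots made negative by $w$ is $\ell(w)$ [Ku, §1.3].
- If $T\subseteq I$ is connected and $W_T$ is infinite, there is a nonzero $\beta\in Q_T^+$ with $\beta(h_i)\le0$ for all $i\in T$ [K, Theorem 4.3 and Proposition 4.9].
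- Put $B=\{\beta\in Q_I^+:\beta(h_i)\le0\text{ for all }i\in I\}$. The positive imaginary roots are the $W$-translates of the nonzero elements of $B$ with connected support [K, Theorem 5.4].

**Theorem 5.** *For every $\lambda\in\mathfrak h^*$, condition (6) holds, and*
$$\sum_{w\in W_J}w\,\frac{e^\lambda}{\prod_{i\in I}(1-e^{-\alpha_i})}=\sum_{\mu\in X_\lambda}e^\mu.$$
*Formula (1) holds if and only if $\lambda$ has finite stabilizer in $W_J$.*

*Proof.* To prove (6), we may assume $\mu\le\lambda$, by (5). If $F_w(\mu)\ne0$ and $w\alpha_i<0$, then (2) gives $\mu\le w\lambda+w\alpha_i\le\lambda+w\alpha_i$. So every $w$ with $F_w(\mu)\ne0$ satisfies
$$\operatorname{ht}(w\alpha_i)\ge-\operatorname{ht}(\lambda-\mu)\qquad\text{for all }i\in I.$$

Suppose there are infinitely many such $w$, and choose a sequence of them with strictly increasing lengths. Any sequence of integers bounded below has a nondecreasing subsequence. Applying this once for each $i$, as in Dickson's lemma, we find $u$ and $w$ with
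$$\ell(u)<\ell(w),\qquad \operatorname{ht}(u\alpha_i)\le\operatorname{ht}(w\alpha_i)\quad\text{for all }i.$$
By linearity, every positive root made negative by $w$ is made negative by $u$. Hence $\ell(w)\le\ell(u)$, a contradiction. This proves (6). The identity now follows from (5), Lemma 4 and (D).

It remains to show that (1) fails when the stabilizer is infinite. The induction proving (W3) shows that the stabilizer is $W_Z$, where $Z=\{i:\lambda(h_i)=0\}$. Some connected component $T$ of $Z$ therefore has $W_T$ infinite. Choose $\beta\in Q_T^+$ as in the second fact above. The inequality $\beta(h_i)\le0$ is automatic for $i\notin T$, so $\lambda-\beta\in X_\lambda$. But $f_iv=0$ in $L(\lambda)$ for every $i\in T$, so $\lambda-\beta$ is not a weight. ∎

**Corollary 6** (multiplicity-free Macdonald identity). *For every Kac–Moody root system,*
$$\sum_{w\in W}w\,\frac1{\prod_{i\in I}(1-e^{-\alpha_i})}=\sum_{\beta\in WB}e^{-\beta}.$$
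*If the Dynkin diagram has no two disjoint, nonadjacent subdiagrams of infinite type, the right side is $1+\sum_{\beta\in\Delta^+_{\mathrm{im}}}e^{-\beta}$, where $\Delta^+_{\mathrm{im}}$ is the set of positive imaginary roots.*

*Proof.* Take $\lambda=0$ in Theorem 5. If $0\ne\beta\in B$, each connected component of $\operatorname{supp}\beta$ is an obstruction for $-\beta$. Each is therefore of infinite type, by Lemma 3. Under the extra hypothesis there is only one component, and the third fact above applies. ∎

The extra hypothesis holds in rank two, which recovers the identity of [DK1]. It also holds in every affine type, twisted or untwisted. There the sum is $\sum_{n\ge0}e^{-n\delta}$, with $\delta$ the least positive imaginary root. The untwisted case is the theorem of [NZ].

## 6. Convex hulls and slices

This section uses only Section 2 and Lemma 2. Let $V$ be any module of highest weight $\lambda$, with highest weight vector $v$. Put $K=I_V$. Then $K\subseteq J$ by (M3), since $L(\lambda)$ is a quotient of $V$.

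**Theorem 7** ([DK1, Theorem 4.1 and Corollary 4.2]). *The convex hull of $\operatorname{wt}V$ is*
$$C=\operatorname{conv}\,W_K\Bigl(\{\lambda\}\cup\bigcup_{i\notin K}(\lambda-\mathbb N\alpha_i)\Bigr).$$
*The stabilizers in $W$ of $C$ and of $\operatorname{ch}V$ both equal $W_K$. Hence, for fixed $\lambda$, the set $I_V$, the convex hull of the weights, and the stabilizer of the character determine one another.*

*Proof.* By (M1) and (M2), the points listed in the definition of $C$ are weights. For the reverse inclusion, we prove by induction on $\operatorname{ht}(\lambda-\mu)$ that
$$\mu-\xi\in C\qquad\text{for all }\mu\in\operatorname{wt}V\text{ and all }\xi\in Q^+_{I\setminus K}.$$

Let $\mu=\lambda$. If $\xi\ne0$, then $\lambda-\xi$ is a convex combination of the points $\lambda-\operatorname{ht}(\xi)\alpha_i$ with $i\notin K$. The case $\xi=0$ is clear.

If $\mu\ne\lambda$, then $\mu+\alpha_i$ is a weight for some $i$. If $i\notin K$, apply the induction hypothesis to $\mu+\alpha_i$ and $\xi+\alpha_i$. If $i\in K$, let $r\ge1$ be largest such that $\mu+r\alpha_i$ is a weight. Since $s_i\mu$ is a weight, $r\ge-\mu(h_i)$. The point $x=\mu+r\alpha_i-\xi$ lies in $C$ by induction, and
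$$x(h_i)\ge\mu(h_i)+2r\ge r.$$
So $\mu-\xi=x-r\alpha_i$ lies on the segment from $x$ to $s_ix$, which is contained in $C$. This completes the induction.

We now have $W_K\subseteq\operatorname{Stab}(\operatorname{ch}V)\subseteq\operatorname{Stab}(C)$. Let $w\ne1$ stabilize $C$, and choose $i$ with $w\alpha_i<0$. If $i\notin K$, then $w\lambda-nw\alpha_i\in C$ for all $n\in\mathbb N$. This is impossible, because $C\subseteq\lambda-\sum_k\mathbb R_{\ge0}\alpha_k$. So $i\in K$, and $ws_i$ is a shorter element stabilizing $C$. By induction on length, $w\in W_K$. Finally, $W_K$ determines $K=\{i:s_i\in W_K\}$. ∎

Let $\mathfrak l$ be the subalgebra generated by $\mathfrak h$ and the $e_i,f_i$ with $i\in K$. Write $L_{\mathfrak l}(\nu)$ for its simple module of highest weight $\nu$. Lemma 2 and its proof apply to $\mathfrak l$, with $K$ in place of $I$.

**Theorem 8** ([DK1, Theorems 2.2, 2.4 and 4.4]). *Suppose that $\lambda-Q^+_{J\setminus K}\subseteq\operatorname{wt}V$. This is automatic for $V=L(\lambda)$, and more generally when $|J\setminus K|\le1$. Then*
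$$\bigsqcup_{\xi\in Q^+_{I\setminus K}}\operatorname{wt}L_{\mathfrak l}(\lambda-\xi)\;=\;\operatorname{wt}V\;=\;\operatorname{conv}(\operatorname{wt}V)\cap(\lambda+Q).$$

*Proof.* We first show that $\lambda-\xi$ is a weight for each $\xi\in Q^+_{I\setminus K}$. Write $\xi=\xi'+\xi''$, with $\xi'\in Q^+_{J\setminus K}$ and $\xi''\in Q^+_{I\setminus J}$. Choose monomials $x'$ and $x''$ in the $f_i$, of weights $-\xi'$ and $-\xi''$, with $x'v\ne0$.

By (M3), $x''v$ has nonzero image in $L(\lambda)$. By simplicity, $yx''v=v$ for some polynomial $y$ in the $e_i$ of weight $\xi''$. Since $y$ and $x'$ involve disjoint sets of indices, they commute. So $yx'x''v=x'v\ne0$, and $\lambda-\xi$ is a weight.

A nonzero vector of weight $\lambda-\xi$ is killed by every $e_i$ with $i\in K$. It therefore generates a highest weight $\mathfrak l$-module. So the first set in the theorem is contained in the second, which is clearly contained in the third. The union is disjoint because the simple roots are independent.

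All three sets are $W_K$-stable and lie below $\lambda$. By (D), it remains to show that a $K$-dominant $\mu$ in the third set lies in the first. Write $\mu=\lambda-\xi-\beta$, with $\xi\in Q^+_{I\setminus K}$ and $\beta\in Q^+_K$, and suppose that $\mu\notin\operatorname{wt}L_{\mathfrak l}(\lambda-\xi)$.

Lemma 2 gives an obstruction $T\subseteq\operatorname{supp}\beta$ relative to $\lambda-\xi$. For $i\in T$ we have $0\le\lambda(h_i)=\xi(h_i)\le0$. Hence $\lambda(h_i)=0$, and $a_{ik}=0$ for all $k\in\operatorname{supp}\xi$. So $T$ is also an obstruction relative to $\lambda$. Moreover, $f_iv=0$ for $i\in T$, since $s_i(\lambda-\alpha_i)=\lambda+\alpha_i$ is not a weight.

Since $\mu$ is a convex combination of weights, there is a weight $\nu$ such that $\operatorname{supp}(\lambda-\nu)$ meets $T$ and lies in $\operatorname{supp}(\lambda-\mu)$. Take any monomial in the $f_k$ of weight $\nu-\lambda$. Its rightmost letter $f_i$ with $i\in T$ commutes with all letters to its right, by the Serre relations. So the monomial kills $v$. Hence $V_\nu=0$, a contradiction. ∎

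The parabolic Verma module $M(\lambda,K)$ is the quotient of the Verma module by the relations $f_i^{\lambda(h_i)+1}v=0$ for $i\in K$. These relations do not affect the weights in $\lambda-Q^+_{I\setminus K}$. So $M(\lambda,K)$ has integrability $K$ and satisfies the hypothesis of Theorem 8. Consequently, $\operatorname{wt}V=\operatorname{wt}M(\lambda,K)$ if and only if $V$ satisfies that hypothesis. This is the form in which [DK1, Theorem 4.4] is stated.
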